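\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{\bf $p$-Brownian motion beyond the Barenblatt solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>2$ and $d\ge2$. We prove that the McKean--Vlasov equation of the parabolic $p$-Laplace equation becomes strongly well-posed after a finite time, whatever the compactly supported initial law. The waiting time is bounded in terms of the diameter of the support alone. The solutions form a nonlinear Markov process, and each of them converges after rescaling to $p$-Brownian motion.
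\end{abstract}

\section{Introduction}

Barbu, Rehmeier and R\"ockner \cite{BRR} observed that the parabolic $p$-Laplace equation
\begin{equation}\label{pde}
\pp_tu=\divv(|\nabla u|^{p-2}\nabla u),\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
is the Fokker--Planck equation of the McKean--Vlasov stochastic differential equation (SDE)
\begin{align}
dX(t)&=\nabla(|\nabla u|^{p-2})(t,X(t))\,dt+\sqrt2\,|\nabla u(t,X(t))|^{\frac{p-2}2}\,dW(t),\label{sde}\\
\mathrm{Law}(X(t))&=u(t,x)\,dx.\label{law}
\end{align}
They carried out three steps: the identification of the Fokker--Planck equation, the construction of weak solutions, and the proof that these are unique and form a nonlinear Markov process in McKean's sense \cite{McK,RR}. The third and hardest step was achieved for $d\ge2$, $p>2$ and translates of the Barenblatt solution
\begin{equation}\label{bar}
w(t,x)=t^{-d\beta}\big(C_1-q\,|t^{-\beta}x|^{\frac p{p-1}}\big)_+^{\frac{p-1}{p-2}},\qquad \beta=\frac1{p+d(p-2)},
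\end{equation}
where $C_1,q>0$ depend on $d$ and $p$. The resulting process is called \emph{$p$-Brownian motion}. It is a strong solution from every positive time on \cite{BGRR}. Both proofs depend on the formula \eqref{bar}.

Since \eqref{pde} is nonlinear, other initial laws cannot be reached by superposition, and their treatment is posed as a problem in \cite{BRR,BR}. In \cite{BR}, weak solutions are constructed for $p\ge4$ and Lipschitz initial densities with compact support. Uniqueness, strong existence and the Markov property are not obtained there. The obstacle is the critical set $\{\nabla u=0\}$, where the noise vanishes and the drift is singular. For a general solution its size and its motion are not known.

The main result of this paper (Theorems \ref{tsde} and \ref{tmarkov}) is as follows.

\medskip\noindent
\emph{Let $p>2$, $d\ge2$, and let $u$ start from any probability measure carried by a ball of radius $r$. After the time $T_0(d,p)\,r^{p+d(p-2)}$, the equation \eqref{sde}--\eqref{law} has a pathwise unique strong solution, and this solution never meets the critical set. The path laws form a nonlinear Markov process.}

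\medskip\noindent
No regularity or symmetry of the initial law is assumed. The limit $r\to0$ is the Barenblatt case. We also prove that every one of these processes has $p$-Brownian motion as its scaling limit (Theorem \ref{tinv}). We do not prove existence or uniqueness before the waiting time. What follows for a weak solution on $[0,\infty)$, such as those of \cite{BR}, is that after the waiting time it coincides with the strong solution constructed here.

The convergence of $u$ to $w$ \cite{KV} does not suffice for this. It leaves room for a small critical hypersurface near the maximum, which a diffusion can hit. Lee, Petrosyan and V\'azquez \cite{LPV} proved, under conditions on the data, that the pressure $u^{(p-2)/(p-1)}$ eventually becomes concave, but for $d\ge2$ their result omits a neighbourhood of the maximum. We need quantitative information in exactly this neighbourhood, and obtain it in two steps. First, a concavity defect built from the symmetries of \eqref{pde} is shown to vanish in finite time. Second, an estimate for the Legendre transform shows that the maximum is nondegenerate. Together with a gradient bound at the free boundary, this makes the critical set invisible to the linearized equation.

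Several of the tools are classical. The three-point maximum principle goes back to Korevaar \cite{Kor}, and to \cite{GGIS} for viscosity solutions. Weighted Sobolev inequalities for $|\nabla u|^{p-2}$ in the presence of a nonvanishing source are due to Damascelli and Sciunzi \cite{DS}. A planar stationary relative of our nondegeneracy estimate is the regularity theorem of Daskalopoulos and Savin \cite{DaS} for a degenerate Monge--Amp\`ere equation. That finite Fisher information keeps a diffusion away from the zeros of its density is known from stochastic mechanics \cite{Zh}.

The paper is organized as follows. Section \ref{s2} introduces the solutions and states the result on their critical points. Section \ref{s3} contains the linearized uniqueness theorem, and Section \ref{s4} the solution of the SDE. The Markov property and the scaling limit are in Section \ref{s5}. The result on critical points is proved in Section \ref{s6}, with two auxiliary lemmas in Appendices \ref{aA} and \ref{aB}.

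\subsection{Notation}
Throughout, $d\ge2$, $p>2$, $\ep:=p-2$ and $p':=p/(p-1)$. We write $B_\rho(x)$ for an open ball, $B_\rho=B_\rho(0)$, and $|E|$ for Lebesgue measure. We set
\[
A(\xi)=|\xi|^{\ep}\big(I+\ep|\xi|^{-2}\xi\otimes\xi\big),\qquad A(0)=0,
\]
so that \eqref{pde} reads $\pp_tu=\tr(A(\nabla u)D^2u)$. The positive constants $c,C$ may change from line to line.

\section{Solutions with general initial law and their critical points}\label{s2}

\begin{dfn}
Let $r>0$. The class $\cS(r)$ consists of the functions $u$ on $(0,\infty)\times\R^d$ with the following properties. For each $s>0$, $u(s)$ is a bounded probability density, and $u(s+\cdot)$ is the $L^2$-semigroup solution of \eqref{pde} starting from $u(s)$. For each $r'>r$ we have $\supp u(t)\subset B_{r'}$ for all small $t$.
\end{dfn}

Every probability measure carried by $\overline B_r$ is the initial value of some $u\in\cS(r)$. To see this, mollify the measure and pass to the limit with the estimates below. The function $w$ belongs to every $\cS(r)$. If $u\in\cS(r)$, then
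\begin{equation}\label{scale}
u_\la(t,x):=\la^{d\beta}u(\la t,\la^\beta x)\quad\text{belongs to }\cS(\la^{-\beta}r).
\end{equation}
We use the following known facts.

\begin{itemize}
\item[(F1)] (See \cite{DiB}.) A bounded weak solution and its gradient are locally H\"older continuous, with bounds in terms of $\sup|u|$, and $|\nabla u|^{\ep/2}\nabla u\in L^2_{\rm loc}H^1_{\rm loc}$. By Schauder theory, $u$ is smooth on $\{\nabla u\ne0\}$. Uniformly convergent solutions converge locally in $C^\infty$ wherever the limit has nonzero gradient. The same holds for the approximation of \eqref{pde} in which $|\nabla u|^2$ is replaced by $\delta^2+|\nabla u|^2$.

\item[(F2)] (See \cite{DiB,KV}.) For $u\in\cS(r)$ we have $u\le Ct^{-d\beta}$, $\supp u(t)\subset \overline B_{2r+Ct^\beta}$ with $C=C(d,p)$, and $\pp_tu\in L^2_{\rm loc}$. Comparison of $u$ with its mirror images gives $\pp_eu(t,x)\le0$ whenever $|e|=1$ and $x\cdot e>r$.

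\item[(F3)] (See \cite{KV}.) The only nonnegative weak solution of mass one whose support shrinks to the origin as $t\to0$ is $w$. By (F1) and (F2), it follows that $u_n\to w$ locally uniformly on $(0,\infty)\times\R^d$ whenever $u_n\in\cS(r_n)$ and $r_n\to0$.

\item[(F4)] (Intrinsic Harnack inequality, \cite{DGV}.) Let $y\ge0$ be a continuous local weak solution of $\pp_ty=\divv(y^\ep B\nabla y)$, where $B(t,x)$ is measurable, bounded and uniformly elliptic. There are $c_H,C_H>0$ with the following property. If $y(t,x)>0$ and $\tau=(c_H/y(t,x))^\ep\rho^2$, then $y(t,x)\le C_H\inf_{B_\rho(x)}y(t+\tau,\cdot)$, provided the equation holds near $[t-16\tau,t+16\tau]\times\overline B_{4\sqrt d\rho}(x)$.
\end{itemize}

The next theorem takes the place of the explicit formula \eqref{bar}. It is proved in Section \ref{s6}.

\begin{theorem}\label{tstr}
There is $T_0=T_0(d,p)$ with the following property. Let $u\in\cS(r)$ and $T:=T_0r^{1/\beta}$. For $t>T$, the function $u(t)$ has exactly one critical point $x_*(t)$ in $\{u(t)>0\}$. Put $h(t,x):=\max u(t)-u(t,x)$. For every compact $I\subset(T,\infty)$ there are $r_0,C>0$ such that, for $t\in I$:
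\begin{itemize}
\item[\rm(i)] if $0<|x-x_*(t)|\le r_0$, then
\[
|x-x_*(t)|\le C|\nabla u|,\qquad |D^2u|\le C|\nabla u|^{-\ep},\qquad|\pp_tu|\le C,\qquad|\nabla u|^p\le Ch;
\]
\item[\rm(ii)] if $\delta\le1/C$, then $\{h(t)\le\delta\}\subset B_{r_0}(x_*(t))$ and $|\{h(t)\le\delta\}|\le C\delta^{\frac1{p'}+\frac{d-1}2}$;
\item[\rm(iii)] if $|x-x_*(t)|\ge r_0$, then $u\le C|\nabla u|$.
\end{itemize}
\end{theorem}

In Sections \ref{s3}--\ref{s5} we fix $u$ and $T$ as in this theorem and write
\[
a:=|\nabla u|^\ep,\qquad G:=\{(t,x):t>T,\ \nabla u(t,x)\neq0\}.
\]
The set $G$ is open, $u$ and $a$ are smooth and positive on it, and its time slices carry the full mass of $u(t)$.

\section{Uniqueness for the linearized equation}\label{s3}

\begin{theorem}\label{tlin}
Let $s>T$. Let $(\mu_t)_{t\ge s}$ be measures with $0\le\mu_t\le Cu(t,x)dx$ such that
\begin{equation}\label{fpe}
\int\varphi(t)\,d\mu_t=\int\varphi(s)u(s)\,dx+\int_s^t\!\!\int(\pp_t\varphi+a\Delta\varphi+\nabla a\cdot\nabla\varphi)\,d\mu_\tau\,d\tau
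\end{equation}
for all $t\ge s$ and $\varphi\in C_0^\infty(G)$. Then $\mu_t=u(t,x)dx$ for all $t\ge s$.
\end{theorem}

This contains the restricted linearized uniqueness required in \cite{RR,BRR}, where \eqref{fpe} is imposed for all test functions.

\begin{proof}
Write $\mu_t=(1+z)u\,dx$ with $z$ bounded, and put $z=0$ for $t<s$. Then $uz$ is a distributional solution of $\pp_t(uz)=\divv(a\nabla(uz))$ in $G$. By parabolic regularity $z$ is smooth in $G$. Since $u$ solves the same equation,
\[
\pp_t(uz^2)-\divv(a\nabla(uz^2))=-2ua|\nabla z|^2\quad\text{in }G.
\]
Fix $t>s$. Let $0\le\chi\le1$ be Lipschitz on $[s,t]\times\R^d$, with compact support in $G$. We multiply by $\chi^2$, integrate, and absorb the term containing $\nabla z\cdot\nabla\chi$. This gives
\begin{equation}\label{J}
\int uz^2\chi^2(t)\,dx\le CJ(\chi),\qquad J(\chi):=\int_s^t\!\!\int\big(u|\pp_t\chi|+a|\nabla u||\nabla\chi|+ua|\nabla\chi|^2\big).
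\end{equation}
We take $\chi=\chi_1\chi_2$, where
\[
\chi_1=\min\{1,(2+n^{-1}\log u)_+\},\qquad\chi_2=\min\{1,(h/\delta-1)_+\}.
\]
Then $J(\chi)\le2J(\chi_1)+2J(\chi_2)$, and
\[
J(\chi_1)\le\frac1n\int_s^t\!\!\int_{\{u>0\}}\Big(|\pp_tu|+\frac{2|\nabla u|^p}u\Big).
\]
The last integral is finite. For the first term this follows from (F2). For the second, integrate
\[
\frac d{dt}\int_B(u+\kappa)\log(u+\kappa)\,dx=-\int_B\frac{|\nabla u|^p}{u+\kappa}\,dx
\]
in time, where $B$ is a ball containing the support, and let $\kappa\to0$. By Theorem \ref{tstr}(i), the integrand of $J(\chi_2)$ is at most $C\delta^{-1}\one_{\{h\le2\delta\}}$. Part (ii) then gives
\[
J(\chi_2)\le C\delta^{\frac1{p'}+\frac{d-1}2-1},
\]
and the exponent is positive because $p>2$ and $d\ge2$. Letting $n\to\infty$ and $\delta\to0$ in \eqref{J}, we obtain $z(t)=0$.
\end{proof}

\section{The McKean--Vlasov SDE and its strong solution}\label{s4}

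The drift $\nabla a$ is defined classically on $G$. Its values outside $G$ play no role.

\begin{theorem}\label{tsde}
Let $s>T$.
\begin{itemize}
\item[\rm(i)] For every $(s,x)\in G$, equation \eqref{sde} with $X(s)=x$ has a pathwise unique strong solution on $[s,\infty)$. Almost surely, $(t,X(t))\in G$ for all $t\ge s$.
\item[\rm(ii)] The same holds if $X(s)$ has law $u(s,x)dx$. In this case \eqref{law} holds for all $t\ge s$, and
\begin{equation}\label{int}
\mathbb E\int_s^t(a+|\nabla a|)(\tau,X(\tau))\,d\tau<\infty,\qquad t>s.
\end{equation}
\end{itemize}
\end{theorem}

Thus the process in (ii) is a solution in the sense of \cite[Definition 3.1]{BRR}.

\begin{proof}
The coefficients are smooth in $G$. Hence there is a unique strong solution up to the time $\mathfrak e$ at which $(t,X(t))$ leaves all compact subsets of $G$. Every solution with the same initial value and noise agrees with it before $\mathfrak e$. So we must show that $\mathfrak e=\infty$.

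Let $X(s)$ have density $u(s)$, and put $\mu_t=\mathbb P(X(t)\in\cdot\,,\ t<\mathfrak e)$. By It\^o's formula, \eqref{fpe} holds. Kill the process on leaving a relatively compact open subset of $G$. Since $u$ is a nonnegative classical solution of the forward equation, the maximum principle shows that the density of the killed process is at most $u$. Exhausting $G$, we get $\mu_t\le u(t,x)dx$. Theorem \ref{tlin} now gives $\mu_t=u(t,x)dx$. This measure has mass one, so $\mathfrak e=\infty$ almost surely, and \eqref{law} holds.

In particular, for every $s'>T$, we have $\mathfrak e=\infty$ from Lebesgue-almost every point of the slice of $G$ at time $s'$. Now start at any $(s,x)\in G$. For $s'>s$, the law of $X(s')$ on $\{s'<\mathfrak e\}$ is absolutely continuous, since $a>0$ on $G$. The Markov property gives $\mathbb P(s'<\mathfrak e<\infty)=0$. Letting $s'\downarrow s$ proves (i).

Finally, $a$ is bounded on $[s,t]\times\R^d$, and $|\nabla a|\le\ep|\nabla u|^{\ep-1}|D^2u|$ on $G$. Near $x_*$, Theorem \ref{tstr}(i) gives $|\nabla a|\le C|x-x_*|^{-1}$, which is integrable for $d\ge2$. Elsewhere, part (iii) gives $u|\nabla a|\le C|\nabla u|^\ep|D^2u|$, which is integrable by (F1) and (F2). This proves \eqref{int}.
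\end{proof}

\section{The nonlinear Markov process and its scaling limit}\label{s5}

\subsection{The nonlinear Markov property}
We recall the definition from \cite{RR,BRR}. Let $\mathcal P_0$ be a set of probability measures on $\R^d$. Consider laws $P_{s,\zeta}$ on $C([s,\infty),\R^d)$, for $s\ge0$ and $\zeta\in\mathcal P_0$, with marginals $\mu^{s,\zeta}_t\in\mathcal P_0$ and $\mu^{s,\zeta}_s=\zeta$. They form a \emph{nonlinear Markov process} if, for $s\le\tau$, the conditional law under $P_{s,\zeta}$ of the path after $\tau$, given the past, is the disintegration of $P_{\tau,\mu^{s,\zeta}_\tau}$ with respect to its starting point, evaluated at the present position.

Let $\mathcal P_0$ consist of the Dirac measures and of all translates of the measures
\[
u(t_1,x)dx,\qquad u\in\cS(r),\quad r>0,\quad t_1>T_0r^{1/\beta}.
\]
By construction, the flow from every compactly supported law enters $\mathcal P_0$ in finite time and stays there. For $\zeta=u(t_1,x)dx$ we put $\mu^{s,\zeta}_t=u(t_1+t-s,x)dx$, and likewise for translates. This depends only on $\zeta$, by uniqueness for the $L^2$-semigroup. For Dirac measures we use the translates of $w$.

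\begin{theorem}\label{tmarkov}
For $s\ge0$ and $\zeta\in\mathcal P_0$, there is exactly one solution path law $P_{s,\zeta}$ of \eqref{sde}--\eqref{law} with marginals $\mu_t^{s,\zeta}$. These laws form a nonlinear Markov process, which contains $p$-Brownian motion.
\end{theorem}

\begin{proof}
For Dirac measures and Barenblatt profiles this is the main theorem of \cite{BRR}. For the other $\zeta$, existence and uniqueness follow from Theorem \ref{tsde}. By pathwise uniqueness, the conditional law of the path after $\tau$ is the law of the solution in Theorem \ref{tsde}(i) started at $(\tau,X(\tau))$. The coefficients after time $\tau$ are those belonging to $P_{\tau,\mu^{s,\zeta}_\tau}$. Hence the same kernel disintegrates that measure.
\end{proof}

\subsection{Convergence to $p$-Brownian motion}

\begin{theorem}\label{tinv}
Let $X$ be as in Theorem {\rm\ref{tsde}(ii)}. As $\la\to\infty$, the processes $X_\la(t)=\la^{-\beta}X(\max\{\la t,s\})$ converge in law in $C([0,\infty),\R^d)$ to $p$-Brownian motion started at the origin.
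\end{theorem}

\begin{proof}
For $t\ge s/\la$, the process $X_\la$ solves \eqref{sde}--\eqref{law} with the function $u_\la$ from \eqref{scale}. Fix $0<t_1<t_2$. By (F1)--(F3), $u_\la(t_1)\to w(t_1)$ in $L^1$, and the coefficients converge smoothly on compact subsets of $\{\nabla w\ne0\}$. By Theorem \ref{tsde} applied to $w$, $p$-Brownian motion stays in such a compact set during $[t_1,t_2]$ with probability as close to one as we wish. Stability of SDEs with Lipschitz coefficients therefore gives convergence in law on $[t_1,t_2]$. On $[0,t_1]$, (F2) gives $|X_\la|\le Ct_1^\beta+o(1)$, and the limit process obeys the same bound. Let $t_1\to0$.
\end{proof}

\section{Proof of Theorem \ref{tstr}}\label{s6}

By \eqref{bar}, we can fix $R>0$ so small that on $[1,6]\times\overline B_{4R}$ the function $w$ is positive, $w+c|x|^2$ is concave in $x$, and $c_1<-\pp_tw<c_2$, for some $c,c_1,c_2>0$. In this cylinder $\nabla w$ vanishes only at $x=0$.

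In Subsections \ref{ss1}--\ref{ss3}, $u$ is a solution on this cylinder with $\sup|u-w|$ sufficiently small, in terms of $d$ and $p$. We write $o(1)$ for quantities that tend to zero with $\sup|u-w|$.

\subsection{The time derivative}\label{ss1}

\begin{lem}\label{lt}
On $[2,5]\times B_{2R}$ we have $c\le-\pp_tu\le C$.
\end{lem}

\begin{proof}
Let $\rho>0$ be small. By (F1), $c_1<-\pp_tu<c_2$ for $\rho\le|x|\le2R$ and $\frac32\le t\le5$. In $B_\rho$ we work with the smooth approximations from (F1) having the same values as $u$ on the parabolic boundary of the cylinder. We still call them $u$, and pass to the limit at the end.

Let $\cL=\pp_t-\divv(A_\delta(\nabla u)\nabla\,\cdot)$ be their linearized operator, and put $b=(\delta^2+|\nabla u|^2)^{\ep/2}|D^2u|$. Since the gradient is bounded,
\[
\cL\pp_tu=0,\qquad\cL|\nabla u|^2\le-cb^2,\qquad|\pp_tu|+|\cL u|\le Cb .
\]
So for a large constant $K$, the function $\psi=u-w(t,0)-K|\nabla u|^2$ satisfies $\cL\psi\ge c_1/2+b$. For a large constant $L$, both
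\[
(t-\tfrac32)(\pp_tu+c_1)-L\psi\qquad\text{and}\qquad-(t-\tfrac32)(\pp_tu+c_2)-L\psi
\]
are then subsolutions in $(\frac32,5]\times B_\rho$. On the parabolic boundary they are at most $L\sup|\psi|$. The constants $K,L$ do not depend on $\rho$. Choosing first $\rho$ and then $\sup|u-w|$ small, we have $2L\sup|\psi|\le c_1/4$ on this smaller cylinder. The maximum principle gives $c_1/2\le-\pp_tu\le c_2+c_1/2$ for $t\ge2$.
\end{proof}

\subsection{Concavity in finite time}\label{ss2}

\begin{prop}\label{pconc}
For $t\in[3,5]$, the function $u(t)$ is concave on $B_R$, and $D^2u\le-c|\nabla u|^2I$ at the points of $B_R$ where $\nabla u\neq0$.
\end{prop}

\begin{proof}
Put $\gamma=p/\ep>1$. For $g=(\sigma,\Omega)$, with $\sigma\in\R$ and $\Omega$ a skew-symmetric matrix, the function
\[
u^g(t,x)=e^{-\gamma\sigma}u(t,\exp(\sigma I+\Omega)x)
\]
again solves \eqref{pde}. For $|z|,|y|\le R$ and $|g|\le\frac14$ we define
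\[
H_u(t,z,y,g)=\tfrac12\big(u^g(t,z+y)+u^{-g}(t,z-y)\big)-u(t,z),\qquad \mathcal E(t,K)=\max_{z,y,g}\big(H_u-K|g|^2\big)\ge0 .
\]
We shall show that $\mathcal E(t,K)=0$ on $[3,5]$ for some $K$.

\begin{claim}\label{c1}
There is $K_0$ such that, for $t\in[2,5]$, we have $\mathcal E(t,K_0)=o(1)$, and $H_u>K_0|g|^2$ implies $|z|<R/2$ and $|y|<R/4$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c1}.} Let $v$ be bounded and Lipschitz, with $v+c|x|^2$ concave. Put
\[
x_\pm=\exp(\pm(\sigma I+\Omega))(z\pm y),\qquad\theta_\pm=\frac{e^{\mp\gamma\sigma}}{2\cosh\gamma\sigma}.
\]
Then $H_v=\cosh(\gamma\sigma)(\theta_+v(x_+)+\theta_-v(x_-))-v(z)$. Moreover,
\[
\theta_+x_++\theta_-x_-=z+O(|g|^2+|g||y|),\qquad|x_+-x_-|\ge2|y|-C|g|.
\]
Uniform concavity therefore gives $H_v\le C|g|^2-c|y|^2$.

Taking $v=w$, we get $H_u\le C|g|^2-c|y|^2+o(1)$. For large $K_0$ this proves the first assertion, and shows that $H_u>K_0|g|^2$ forces $|y|+|g|=o(1)$. If $|z|\ge R/2$, then $u$ itself is uniformly concave on $B_{R/4}(z)$ by (F1), and we may take $v=u$. \hfill$\Box$

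\medskip
Let $M(t)=\max_{\overline B_R}u(t)$. This function is decreasing by Lemma \ref{lt}.

\begin{claim}\label{c2}
There are $\theta,\delta_0>0$ with the following property. Let $t\in[2,5]$, $K_0\le K\le K_0+1$, $\mathcal E(t,K)\le\delta\le\delta_0$ and $\la=\delta^\theta$. If $H_u(t,z,y,g)>(K+\la)|g|^2$, then $u(t,z)\ge M(t)-C\la$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c2}.} We omit $t$. Taking $g=0$ shows that $u$ is midpoint concave on $\overline B_R$ up to an error $\delta$. Hence
\begin{equation}\label{app}
u((1-\vartheta)x+\vartheta x')\ge(1-\vartheta)u(x)+\vartheta u(x')-2\delta,\qquad x,x'\in\overline B_R,\ \vartheta\in[0,1],
\end{equation}
because the largest error $m$ on a segment satisfies $m\le m/2+\delta$.

We first show that $\xi:=\nabla u(z)$ satisfies $|\xi|<\la$. Suppose not. By (F1), $|\nabla u|$ is comparable to $|\xi|$ on a cylinder whose size is a power of $|\xi|$. Rescaling and Schauder estimates give $n_0=n_0(d,p)\ge1$ such that
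\[
|D^2u|+|D^3u|\le\Lambda:=\la^{-n_0}\quad\text{on }B_{1/\Lambda}(z).
\]
We choose $\theta\le1/(51n_0)$, so that $\delta^{1/3}\le\Lambda^{-17}$. As a function of $\omega=(y,g)$, $H_u$ is even and vanishes at $0$. Thus $H_u=Q(\omega)+O(\Lambda|\omega|^3)$ for $|\omega|\le c/\Lambda$, where $Q$ is a quadratic form. Evaluating at $|\omega|=\delta^{1/3}$, we find that
\[
\widetilde Q(\omega):=K|g|^2+\eta|\omega|^2-Q(\omega)\ge0\quad\text{for all }\omega,\qquad\eta:=C\Lambda^{-16}.
\]
With $\tilde y=y+(\sigma I+\Omega)z$, Taylor's formula gives
\[
Q(\omega)=\tfrac12D^2u(z)\tilde y\cdot\tilde y+\xi\cdot\big((1-\gamma)\sigma I+\Omega\big)\tilde y+O(|g|^2),
\]
where the last constant depends only on bounds for $u$ and $\nabla u$. Let $|\tilde y|=1$ and $\tau>0$. Since $\gamma\ne1$, there is $g$ with $|g|\le C\tau/\la$ for which the middle term equals $\tau$. Taking $\tau=c\la^2$ with $c$ small, we deduce from $\widetilde Q\ge0$ that
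\begin{equation}\label{hess}
D^2u(z)\le-c\la^2I .
\end{equation}
Since $\widetilde Q$ is nonnegative,
\[
c\la^2|y|^2\le\widetilde Q(y,0)\le2\widetilde Q(y,g)+2\widetilde Q(0,g)\le2\widetilde Q(y,g)+C\Lambda|g|^2 .
\]
It follows that $\widetilde Q(\omega)+\la|g|^2\ge c\Lambda^{-4}|\omega|^2$. For small $\delta_0$ we conclude that
\begin{equation}\label{small}
H_u-(K+\la)|g|^2\le-c\Lambda^{-4}|\omega|^2\qquad\text{for }|\omega|\le2\Lambda^{-6}.
\end{equation}

Now return to the point $(y,g)$ in the claim. It satisfies $\la|g|^2\le\delta$, so $|g|\le\delta^{1/3}$. By \eqref{small}, $|y|>\Lambda^{-6}$. Choose $\vartheta\in(0,1)$ with $|\vartheta y|=\Lambda^{-6}$. By Claim \ref{c1}, $z\pm y\in B_R$. So \eqref{small} and \eqref{app} give
\[
-c\Lambda^{-16}\ge H_u(z,\vartheta y,0)\ge\vartheta H_u(z,y,0)-2\delta\ge-C|g|-2\delta\ge-C\Lambda^{-17}.
\]
This is impossible for small $\delta_0$. Hence $|\xi|<\la$.

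Let $\alpha$ be the H\"older exponent of $\nabla u$. Apply \eqref{app} to $z$ and a maximum point of $u$, with $\vartheta=\sqrt\delta$. This gives $M-u(z)\le C(\la+\delta^{\alpha/2})$. The claim follows if we also require $\theta\le\alpha/2$. \hfill$\Box$

\begin{claim}\label{c3}
Let $K,\delta,\la$ be as in Claim {\rm\ref{c2}}, and let $t_1\ge\frac52$. If $\mathcal E(t,K)\le\delta$ on $[t_1,5]$, then $\mathcal E(t,K+\la)\le C\delta\sqrt\la$ on $[t_1+\sqrt\la,5]$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c3}.} Fix $g$ and $t_0\in[t_1+\sqrt\la,5]$. Let
\[
\mathcal D=\{(t,z,y):\ t_0-\sqrt\la<t\le t_0,\ H_u>(K+\la)|g|^2\}.
\]
By Claim \ref{c1}, this set stays away from $|z|=R$ and $|y|=R$. By Claim \ref{c2}, $u(t,z)\ge m:=M(t_0)-C\la$ on its closure. For $\mu>1$ close to $1$, the function
\[
U(t,x)=m+\mu\big(u(t_0-\mu^\ep(t_0-t),x)-m\big)
\]
solves \eqref{pde}. By Lemma \ref{lt}, $(U-u)(t,z)\ge c(\mu-1)(t_0-t)$ on $\overline{\mathcal D}$. Choose $\mu=1+\delta/(c\sqrt\la)$. Then
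\[
\tfrac12\big(u^g(t,z+y)+u^{-g}(t,z-y)\big)-U(t,z)-(K+\la)|g|^2\le0\quad\text{on }\overline{\mathcal D}\setminus\mathcal D .
\]
By Lemma \ref{lK}, the same holds in $\mathcal D$. At $t=t_0$ we have $U-u=(\mu-1)(u-m)\le C\delta\sqrt\la$, and the claim follows. \hfill$\Box$

\medskip
We now iterate Claim \ref{c3}, starting from $t_1=\frac52$, $K=K_0$ and $\delta_1=o(1)$. We may take $\delta_{j+1}=\delta_j^{1+\theta/4}$. The total loss of time is $\sum\delta_j^{\theta/2}=o(1)$, and the total increase of $K$ is $\sum\delta_j^\theta=o(1)$. Hence $\mathcal E(t,K_0+1)=0$ on $[3,5]$. Taking $g=0$ gives concavity. The argument leading to \eqref{hess}, now with $\eta=0$ and $\la=|\xi|$, gives the Hessian bound.
\end{proof}

\subsection{Nondegeneracy of the maximum}\label{ss3}

Proposition \ref{pconc} still allows the maximum to be attained on a flat piece of a hyperplane. We now exclude this. Let $t\in[3,5]$ and put
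\[
N=-D^2u,\qquad f=-\pp_tu=\tr(A(\nabla u)N),\qquad E_\la(t)=\{x\in B_R:|\nabla u(t,x)|\le\la\}.
\]
Since $N>0$ and $c\le f\le C$,
\begin{equation}\label{trN}
c|\nabla u|^{-\ep}\le\tr N\le C|\nabla u|^{-\ep}\qquad\text{in }B_R\setminus E_0(t).
\end{equation}
By continuity in time, $\divv(|\nabla u|^\ep\nabla u)\le-c$ holds in distributions for every $t$. So the convex set $E_0(t)$ has empty interior and measure zero. On each line parallel to the $i$th axis, $\pp_iu$ is monotone. Hence the integral of $N_{ii}$ over the part of that line in $E_\la\setminus E_0$ is at most $2\la$. Together with \eqref{trN}, this gives
\begin{equation}\label{meas}|E_\la(t)\cap B_\rho(x)|\le C\la^{p-1}\rho^{d-1}\qquad\text{for all }x,\rho,\la.
\end{equation}

\begin{prop}\label{pnd}
For $t\in[4,5]$, the set $E_0(t)$ is a single point $x_*(t)\in B_{R/2}$, and on $B_R$,
\[
|\nabla u|\ge c|x-x_*(t)|,\qquad M(t)-u\ge c|x-x_*(t)|^2 .
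\]
\end{prop}

\begin{proof}
Consider the Legendre transform
\[
v(t,\xi)=\max_{x\in\overline B_R}\,(u(t,x)-\xi\cdot x).
\]
It is Lipschitz, and convex in $\xi$. Fix $\la_0<\frac12$ so small that for $|\xi|\le4\la_0$ all maximizers lie in $B_{R/2}$. For these $\xi$, the subdifferential of $v(t)$ is $-\{x:\nabla u(t,x)=\xi\}$. For $\xi\ne0$ the maximizer is unique and $v$ is smooth. We regard $N$ and $f$ as functions of $(t,\xi)$. Then $D^2v=N^{-1}$ and $\pp_tv=-f$. Put
\[
\Sigma=NA(\xi)N,\qquad\cM=\pp_t-\tr(\Sigma D_\xi^2),\qquad\cL=\pp_t-\divv(A(\nabla u)\nabla\,\cdot).
\]
By \eqref{trN}, $c|\xi|^{-\ep}\le\tr\Sigma\le C|\xi|^{-\ep}$. Since $\cL\pp_iu=0$, the chain rule gives
\begin{equation}\label{chain}
\cL\big(\phi(t,\nabla u)\big)=(\cM\phi)(t,\nabla u)\qquad\text{where }0<|\nabla u|<\la_0.
\end{equation}

Let $\eta$ be a radial mollifier supported in $B_1$ and positive on $\overline B_{1/2}$. For $\ell\le\la_0/4$ and $|\xi|\le\la_0$, set
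\[
V_\ell=v*\eta_\ell-v\ge0,\qquad k_\ell(\xi)=\min\{1,\ell^2/|\xi|^2\},
\]
where $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$ and the convolution is in $\xi$. Proposition \ref{pconc} gives $D^2v\le C|\xi|^{-2}I$, so $V_\ell\le Ck_\ell$.

\begin{claim}\label{c4}
For $0<|\xi|<\la_0$ we have $\cM V_\ell\le Ck_\ell$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c4}.} Since $\tr(\Sigma N^{-1})=f$,
\[
\cM V_\ell=2f-f*\eta_\ell-\tr(\Sigma D^2(v*\eta_\ell))\le2f .
\]
This suffices for $|\xi|\le2\ell$. Let $|\xi|>2\ell$, $S=A^{1/2}$ and $Y=N(\xi)S(\xi)$. For $\xi'\in B_\ell(\xi)$, completing the square gives
\[
f(\xi')=\tr\big(S(\xi')N(\xi')S(\xi')\big)\ge2\tr(S(\xi')Y)-\tr(Y^\top N(\xi')^{-1}Y).
\]
Average this against $\eta_\ell(\xi-\xi')$ and use $YY^\top=\Sigma$. We get $\cM V_\ell\le2\tr((S-S*\eta_\ell)Y)$. Finally, $|S-S*\eta_\ell|\le C\ell^2|\xi|^{\ep/2-2}$ and $|Y|\le C|\xi|^{-\ep/2}$. \hfill$\Box$

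\medskip
For $1<\nu\le2$, let $(\mathrm H_\nu)$ be the following statement: for every $t_1>3$ there is $C$ such that $V_\ell\le C\ell^\nu$ on $[t_1,5]\times\overline B_{\la_0}$, for all $\ell$.

Suppose that $(\mathrm H_\nu)$ holds, and let $x_*\in E_0(t)$. The function $v(t,\xi)-M(t)+\xi\cdot x_*$ is convex and nonnegative, and its $\eta_\ell$-average is $V_\ell(t,0)$. By convexity, it is at most $C\ell^\nu$ on $B_{\ell/4}$, and its slopes are at most $C\ell^{\nu-1}$ on $B_{\ell/8}$. Therefore, for $t\ge t_1$,
\begin{equation}\label{diam}
v(t,\xi)\le M(t)-\xi\cdot x_*+C|\xi|^\nu,\qquad E_\la(t)\subset\overline B_{C\la^{\nu-1}}(x_*).
\end{equation}
For $\nu=2$ this proves the proposition. Indeed, the second statement is the gradient bound, and the other bound follows from $u(x)\le v(\xi)+\xi\cdot x$ with $\xi=-c(x-x_*)$. It remains to prove $(\mathrm H_2)$.

In what follows, sums are over $\la=2^j\ell\le2\la_0$, $j\ge0$. Let $\chi(t)$ be a smooth cutoff which vanishes near $t=3$ and equals $1$ on $[t_1,5]$. By Claim \ref{c4} and the bound $V_\ell\le Ck_\ell$,
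\begin{equation}\label{src}
\cM(\chi V_\ell)\le C\sum_\la(\ell/\la)^2\,\one_{\{|\xi|\le\la\}} .
\end{equation}

\begin{claim}\label{c5}
$(\mathrm H_\nu)$ holds for every $\nu\in(1,2]$ with $\nu<p-1$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c5}.} The function $\Theta_\la(\xi)=\sqrt{\la^2+|\xi|^2}$ satisfies
\begin{equation}\label{Theta}
\la^{p-1}\tr(\Sigma D^2\Theta_\la)\ge c\,\one_{\{|\xi|\le\la\}} .
\end{equation}
Hence, for $\kappa>0$ and large $C$, the function
\[
\chi V_\ell+C\sum_\la(\ell/\la)^2\la^{p-1}\Theta_\la+\kappa|\xi|-\kappa t
\]
is a strict subsolution for $\cM$ where $\xi\ne0$. It cannot have a maximum at $\xi=0$. This is clear if $\chi(t)=0$. If $\chi(t)>0$, the term $\kappa|\xi|$ would force the subdifferential $-E_0(t)$ of $v(t)$ at $0$ to contain a ball. So the maximum is attained at $t=3$ or at $|\xi|=\la_0$. Letting $\kappa\to0$, we get $\chi V_\ell\le C\ell^2+C\ell^2\sum_\la\la^{p-3}$. \hfill$\Box$

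\medskip
This completes the proof for $p>3$. For smaller $p$ we use the fact that the sets $E_\la$ are now known to have small diameter.

\begin{claim}\label{c6}
$(\mathrm H_\nu)$ implies $(\mathrm H_{\nu'})$ for every $\nu'\in(1,2]$ with $\nu'<p-1+\frac{\nu-1}{p-1}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{c6}.} We work on a time interval $[t_-,5]$ with $t_->3$ and $\chi(t_-)=0$. Fix $t_0\in[t_1,5]$ and set
\[
L_\la=\la^{\frac{\nu-1}{p-1}}\ge\la,\qquad s_\la=L_\la^p .
\]
By \eqref{meas} and \eqref{diam}, $|E_\la(t)|\le C\la^{p-1}L_\la^{(p-1)(d-1)}$.

We remove the $\la$th term of \eqref{src} during the last $s_\la$ units of time by a barrier. Let $\vartheta$ be a smooth cutoff with $\one_{B_1}\le\vartheta\le\one_{B_2}$. Let $m_\la(t)$ be smooth and nondecreasing, equal to $0$ for $t\le t_0-2s_\la$ and to $1$ for $t\ge t_0-s_\la$. Define
\[
\psi_\la=\la^{p-1}\Big[m_\la(t)\,\vartheta(\xi/L_\la)\,(3L_\la-\Theta_\la(\xi))+C L_\la^{1-p}(t-t_0+2s_\la)_+\Big].
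\]
The terms in $\cM\psi_\la$ containing derivatives of $\vartheta$ are $O(\la^{p-1}m_\la L_\la^{1-p})$. For large $C$ they are absorbed by the time derivative of the last term. So by \eqref{Theta}, for $t\le t_0$,
\[
0\le\psi_\la\le C\la^{p-1}L_\la,\qquad\cM\psi_\la\ge c\,\one_{\{|\xi|\le\la,\ t\ge t_0-s_\la\}} .
\]
Hence, for large $C$, the Lipschitz function
\[
\Psi=\chi V_\ell-C\ell^2-C\sum_\la(\ell/\la)^2\psi_\la
\]
is negative for $t=t_-$ and for $\la_0/2\le|\xi|\le\la_0$, and
\[
\cM\Psi\le h_1:=C\sum_\la(\ell/\la)^2\one_{\{|\xi|\le\la,\ t\le t_0-s_\la\}} .
\]

To pass across the critical set, we put, for small $\varrho>0$,
\[
\Psi_\varrho(t,\xi)=\Psi(t,\xi)-\vartheta(\xi/\varrho)\big(\Psi(t,\xi)-\Psi(t,0)\big).
\]
This function depends only on $t$ when $|\xi|\le\varrho$. Since $\Psi$ is Lipschitz,
\[
\cM\Psi_\varrho\le h_1+h_2,\qquad h_2:=C_\ell\,\varrho^{1-p}\one_{\{|\xi|\le2\varrho\}} .
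\]
Let $\Phi=\Psi_\varrho(t,\nabla u)_+$ on $E_{\la_0}(t)$, and $\Phi=0$ elsewhere. Then $\Phi$ is Lipschitz, and by \eqref{chain}, $\cL\Phi\le(h_1+h_2)(t,\nabla u)\one_{B_R}$ weakly. The $L^1$-norm of the term with $h_2$ is at most $C_\ell\varrho^{(\nu-1)(d-1)}$, which tends to zero with $\varrho$.

Extend $A(\nabla u)$ by $I$ outside $B_R$. Summing \eqref{meas} over the dyadic levels of $|\nabla u|$ below $\rho^{1/(p-1)}$ gives
\[
\int_{B_\rho(x)\cap B_R}|\nabla u|^{-\ep}\,dx'\le C\rho^{d-2+p'} .
\]
So Lemma \ref{lN} applies. We let $\varrho\to0$ and use $d>p'$ to obtain
\[
\Psi(t_0,\cdot)\le C\sum_\la(\ell/\la)^2\,\la^{p-1}L_\la^{(p-1)(d-1)}\,s_\la^{1-d/p'}=C\sum_\la(\ell/\la)^2\la^{p-1}L_\la .
\]
The barriers obey the same bound. Therefore
\[
V_\ell(t_0,\cdot)\le C\ell^2+C\ell^2\sum_\la\la^{p-3+\frac{\nu-1}{p-1}},
\]
which proves the claim. \hfill$\Box$

\medskip
For $\nu\le2$ we have
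\[
p-1+\frac{\nu-1}{p-1}-\nu=\frac{(p-2)(p-\nu)}{p-1}\ge\frac{(p-2)^2}{p-1}.
\]
So Claim \ref{c5} and finitely many applications of Claim \ref{c6} give $(\mathrm H_2)$.
\end{proof}

\subsection{The gradient near the free boundary}

\begin{lem}\label{lout}
Let $u\in\cS(r)$, and let $I\subset(0,\infty)$ be compact. There is $C$ such that $u\le C|\nabla u|^{p/2}$ for $t\in I$ and $|x|\ge8r$.
\end{lem}

\begin{proof}
Choose $t_1>0$ such that $2t_1<\min I$ and $\supp u(2t_1)\subset B_{2r}$. Fix $t_0\in I$ and $|x_0|\ge8r$. Put $e=x_0/|x_0|$ and $y=-\pp_eu$. By (F2), $\pp_{e'}u\le0$ on $B_{2r}(x_0)$ for all unit vectors $e'$ with $e'\cdot e\ge\frac12$. Thus $|\nabla u|\le2y$ on this ball. Differentiating \eqref{pde}, which is justified by (F1), shows that $y$ satisfies an equation as in (F4) there. Also, $y$ is bounded for $t\ge t_1$.

Let $\la>y(t_0,x_0)$. Since $u$ is bounded on $I$, we may assume that $\la^\ep t_0\le r^2$. Put $\rho(t)=\la^{\ep/2}(t_0-t)^{1/2}$. We claim that there is $L$, independent of $t_0,x_0,\la$, such that
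\begin{equation}\label{par}
y(t,x)\le L\la\qquad\text{if }2t_1\le t<t_0,\ |x-x_0|\le\rho(t).
\end{equation}
Suppose that this fails at $(t,x)$. Apply (F4) $n$ times with the time step $\tau=(t_0-t)/n$, moving from $x$ to $x_0$ in the first step and staying at $x_0$ afterwards. Since $y$ is bounded, a fixed large $n$ makes all the cylinders admissible. The radius in the first step is at least $n^{-1/2}(L/c_H)^{\ep/2}\rho(t)$, which exceeds $\rho(t)$ for large $L$. We obtain $y(t_0,x_0)\ge C_H^{-n}L\la$. For $L\ge C_H^n$ this is a contradiction.

Let $\varphi\in C_0^\infty(B_1)$ have integral one, and put $m(t)=\int u(t,x_0+\rho(t)x)\varphi(x)\,dx$. By \eqref{pde} and \eqref{par},
\[
|m'(t)|\le C\la|\rho'(t)|+C\la^{p-1}/\rho(t)\le C\la^{p/2}(t_0-t)^{-1/2}.
\]
Since $m(2t_1)=0$ and $m(t_0)=u(t_0,x_0)$, we get $u(t_0,x_0)\le C\la^{p/2}$. Now let $\la\downarrow y(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tstr}]
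By (F3), there is $r_1=r_1(d,p)\le R/8$ such that Subsections \ref{ss1}--\ref{ss3} apply to every $u\in\cS(r_1)$. Take $T_0=5r_1^{-1/\beta}$. By \eqref{scale} and a finite covering of $I$, it suffices to prove the assertions for $u\in\cS(r_1)$ and $t\in[4,5]$.

Proposition \ref{pnd} and Lemma \ref{lout} show that $x_*(t)$ is the only critical point in $\{u(t)>0\}$. Since $\nabla u$ is bounded and $p/2>1$, they also give (iii), with $r_0=R/4$.

The first three bounds in (i) are Proposition \ref{pnd}, \eqref{trN} and Lemma \ref{lt}. By \eqref{trN}, the field $|\nabla u|^\ep\nabla u$ is Lipschitz on $B_R$. So moving from $x$ a distance $c|\nabla u(x)|^{p-1}$ in the direction of $\nabla u(x)$ raises $u$ by at least $c'|\nabla u(x)|^p$. This gives $|\nabla u|^p\le Ch$.

Outside $B_R$, $u$ is radially nonincreasing by (F2). Hence, for small $\delta$, Proposition \ref{pnd} and (i) give
\[
\{h(t)\le\delta\}\subset E_{C\delta^{1/p}}(t)\cap B_{C\sqrt\delta}(x_*(t)).
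\]
Now (ii) follows from \eqref{meas}.
\end{proof}

\appendix
\section{The three-point maximum principle}\label{aA}

\begin{lem}\label{lK}
Let $\mathcal D$ be a bounded, relatively open subset of $(t_1,t_0]\times\R^{2d}$. Let $u_1,u_2,u_3$ be continuous weak solutions of \eqref{pde} such that
\[
H(t,x_1,x_2)=\tfrac12u_1(t,x_1)+\tfrac12u_2(t,x_2)-u_3\big(t,\tfrac{x_1+x_2}2\big)
\]
is defined near $\overline{\mathcal D}$. If $H\le0$ on $\overline{\mathcal D}\setminus\mathcal D$, then $H\le0$ in $\mathcal D$.
\end{lem}

\begin{proof}
Since $A$ is continuous, comparison with smooth functions shows that the $u_i$ are viscosity solutions. If the assertion fails, then $H-\kappa/(t_0-t)$ has a positive maximum for some $\kappa>0$. Consider
\[
\tfrac12u_1(t,x_1)+\tfrac12u_2(t,x_2)-u_3(t,x_3)-n|x_1+x_2-2x_3|^2-\frac\kappa{t_0-t}
\]
for $(t,x_1,x_2)\in\overline{\mathcal D}$ and $x_3$ near the midpoint. For large $n$ its maximum is attained at an interior point.

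The theorem on sums \cite[Theorem 8.3]{CIL} yields closed parabolic superjets $(b_i,\xi,Y_i)$ of $u_1,u_2$ and a closed subjet $(b_3,\xi,Y_3)$ of $u_3$. All three have the same gradient $\xi=4n(x_1+x_2-2x_3)$, and $\frac12(b_1+b_2)>b_3$. The penalty is invariant under simultaneous translations, so $\frac12(Y_1+Y_2)\le Y_3$. The equation now gives
\[
\tfrac12(b_1+b_2)\le\tfrac12\tr(A(\xi)(Y_1+Y_2))\le\tr(A(\xi)Y_3)\le b_3,
\]
a contradiction.
\end{proof}

\section{A Nash estimate}\label{aB}

\begin{lem}\label{lN}
Let $t_0-t_-\le2$. Let $\mathsf A(t,x)$ be measurable and symmetric on $[t_-,t_0]\times\R^d$, with $\mathsf aI\le\mathsf A\le CI$, where $\mathsf a\ge0$ and
\[
\int_{B_\rho(x)}\mathsf a(t,x')^{-1}dx'\le C\rho^{d-2+p'}\qquad\text{for all }t,x\text{ and }\rho\le1.
\]
Let $\Phi$ be Lipschitz with compact support and $\Phi(t_-)=0$. Suppose that $\pp_t\Phi-\divv(\mathsf A\nabla\Phi)\le h_1+h_2$ weakly, where $h_1,h_2\ge0$ are bounded with compact support. Then
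\[
\|(\Phi(t_0)-K)_+\|_{L^1(\R^d)}\le\int_{t_-}^{t_0}\|h_2(t)\|_{L^1}dt,\qquad K:=C\int_{t_-}^{t_0}(t_0-t)^{-d/p'}\|h_1(t)\|_{L^1}\,dt .
\]
\end{lem}

\begin{proof}
For $\phi\in H^1\cap L^1$ and $\rho\le1$ we have, almost everywhere,
\[
|\phi(x)|\le C\rho^{-d}\int_{B_\rho(x)}|\phi|\,dx'+C\int_{B_\rho(x)}|\nabla\phi(x')|\,|x-x'|^{1-d}dx' .
\]
Summation over dyadic annuli gives $\int_{B_\rho(x)}\mathsf a^{-1}|x-x'|^{1-d}dx'\le C\rho^{p'-1}$. So the Cauchy--Schwarz inequality and integration in $x$ yield
\[
\|\phi\|_{L^2}^2\le C\rho^{p'}\int\mathsf a|\nabla\phi|^2dx+C\rho^{-d}\|\phi\|_{L^1}^2 .
\]
Consider the uniformly parabolic operator $\pp_t-\divv((\mathsf A+\delta I)\nabla\,\cdot)$. Its evolution is an $L^1$-contraction. Nash's argument \cite{Na}, applied to this evolution and to its adjoint, bounds its $L^1\to L^\infty$ norm over a time $\tau\le2$ by $C\tau^{-d/p'}$, uniformly in $\delta$.

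By comparison, $\Phi\le y_1+y_2+y_3$, where the $y_i$ solve the equation for this operator with zero initial value and with right-hand sides $h_1$, $h_2$ and $-\delta\Delta\Phi$. We have $y_1(t_0)\le K$ and $\|y_2(t_0)\|_{L^1}\le\int\|h_2\|_{L^1}dt$. The energy estimate gives $\|y_3(t_0)\|_{L^2}^2\le\delta\iint|\nabla\Phi|^2$. Since $\Phi$ has compact support, the assertion follows as $\delta\to0$.
\end{proof}

\end{document}
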